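\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Exotic $4$-manifolds with $c_1^2=9\chi_h-9$]
{Cyclic covers of Hirzebruch's ball quotient and exotic symplectic
$4$-manifolds with $c_1^2=9\chi_h-9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simply connected minimal symplectic $4$-manifolds of
arbitrarily large signature on the line $c_1^2=9\chi_h-9$. They are
symplectic sums of four copies of $\CP$ with cyclic covers of blown-up
abelian surfaces, branched along four elliptic curves. It follows that,
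for infinitely many $\sigma$ and every $n\geq\sigma+9$, the manifold
$(2n-1)\CP\#(2n-1-\sigma)\CPb$ has infinitely many irreducible symplectic
and infinitely many irreducible non-symplectic smooth structures. The
conjectural symplectic Bogomolov--Miyaoka--Yau inequality would force
$n\geq\sigma$ in the symplectic case.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the geography of simply connected symplectic
$4$-manifolds with positive signature. Background on this problem can be
found in \cite{AP, AHP, AS}. Our starting point is the work of Akhmedov,
Sakall{\i} and Yeung \cite{ASY}, who kill the fundamental group of a
compact complex ball quotient by a symplectic sum along a curve that
carries this group. Apart from the contribution of the second summand, a
sum along a curve of genus $g$ increases the distance $9\chi_h-c_1^2$ from
the Bogomolov--Miyaoka--Yau (BMY) line by $g-1$. We start instead from
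noncompact ball quotients with four cusps, and we sum only along the four
elliptic curves that compactify them. These curves have self-intersection
$-9$, however large the volume is.

We write $kX$ for the connected sum of $k$ copies of $X$, and $\CPb$ for
$\CP$ with the reversed orientation. For a closed oriented $4$-manifold
with Euler characteristic $e$ and signature $\sigma$ we set
$c_1^2=2e+3\sigma$ and $\chi_h=(e+\sigma)/4$. Symplectic forms are always
compatible with the orientation. The manifold
\[
M(n,\sigma)=(2n-1)\CP\#(2n-1-\sigma)\CPb
\]
has signature $\sigma$, and it satisfies $\chi_h=n$ and
$9\chi_h-c_1^2=n-\sigma$. Following \cite{AHP}, we say that $M$ has the
\emph{$\infty^2$-property} if its homeomorphism class contains infinitely
many pairwise non-diffeomorphic irreducible symplectic $4$-manifolds, and
also infinitely many pairwise non-diffeomorphic irreducible non-symplectic
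ones. Call an integer $m\geq2$ \emph{admissible} if $-1$ is a square
modulo $m$. There are infinitely many such integers:
$2,5,10,13,17,25,\dots$. We prove the following two theorems.

\begin{theo}\label{thm:main1}
Let $m$ be admissible and let $\sigma=3m^2-8$. Then $M(n,\sigma)$ has the
$\infty^2$-property for every integer $n\geq\sigma+9$. In particular, the
line $c_1^2=9\chi_h-9$ contains simply connected minimal symplectic
$4$-manifolds of arbitrarily large signature.
\end{theo}

The signatures in Theorem~\ref{thm:main1} are $4,67,292,499,859,\dots$.
For instance, $m=5$ gives exotic copies of $151\CP\#84\CPb$. The next
theorem includes the signatures in between, with a weaker bound.

\begin{theo}\label{thm:main2}
Let $m$ be admissible and let $0\leq\sigma\leq 3m^2-8$. Then $M(n,\sigma)$
has the $\infty^2$-property for every integer
\[
n\geq 3m^2+1+\Big\lceil\frac{3m^2-8-\sigma}{8}\Big\rceil .
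\]
\end{theo}

Let us compare this with earlier work. Improving on \cite{AP, AHP, AS},
the main theorems of \cite{ASY} give the $\infty^2$-property for $n\geq9$
when $\sigma=0$ or $1$, and for $n\geq10$ when $\sigma=2$. Thus
Theorem~\ref{thm:main1} reaches, in unbounded signature, the distance from
the BMY line that \cite{ASY} reaches in signature zero. The examples of
signature $12$ in \cite{ASY} have $n-\sigma=19$. In signature zero the
bound was later lowered to $n\geq5$ by Baykur and Hamada \cite{BH} (with
infinitely many symplectic structures for $n\geq6$), and to $n\geq2$ by
Baykur \cite{B}; an exotic symplectic $M(1,0)$ is announced in \cite{Pen}.
Akhmedov, Park, Sakall{\i} and Yeung \cite{APSY} obtain an exotic
symplectic $M(8\sigma,\sigma)$ for each $\sigma\geq2$. Simply connected
examples with $c_1^2/\chi_h$ tending to $9$ were constructed in the
symplectic category in \cite{St, AHP}, and among complex surfaces by
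Roulleau and Urz\'ua \cite{RU}. Those results say that the ratio
$n/\sigma$ can tend to $1$, whereas Theorem~\ref{thm:main1} bounds the
difference $n-\sigma$ by $9$.

The arrangement of elliptic curves that we use, and the idea of
approaching the BMY line by abelian covers branched along it, are due to
Hirzebruch \cite{Hi}. A double cover of this kind was studied by Polizzi,
Rito and Roulleau \cite{PRR}. The last step of our proof, which passes
from one manifold to infinite families, is taken from \cite{AHP}. The main
new point is Proposition~\ref{prop:abelian}: in covers of every admissible
degree, killing just two peripheral loops makes the fundamental group
abelian.

Sections~\ref{sec:arr} and~\ref{sec:tools} describe the arrangement and
recall the symplectic tools. In Section~\ref{sec:group} we compute the
fundamental group, and in Section~\ref{sec:surface} we construct the
branched covers. The two theorems are proved in Section~\ref{sec:exotic}.

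\section{Hirzebruch's arrangement of elliptic curves}\label{sec:arr}

\subsection{The arrangement in $\C^2$}

Let $\zeta=e^{\pi i/3}$, so that $\zeta^2=\zeta-1$. We use the real
coordinates $x,s,y,t$ on $\C^2$ defined by
\[
z=x+s\zeta,\qquad w=y+t\zeta ,
\]
and we let $e_x,e_s,e_y,e_t$ be the corresponding basis of the lattice
$\Lambda_0=\Z[\zeta]^2$. Consider the complex linear forms
\begin{equation}\label{eq:forms}
\begin{aligned}
f_1&=w=y+t\zeta, &\qquad f_3&=w-\zeta z=(y+s)+(t-x-s)\zeta,\\
f_2&=z=x+s\zeta, &\qquad f_4&=w-\zeta^2z=(x+y+s)+(t-x)\zeta,
\end{aligned}
\end{equation}
and the four families of parallel complex lines
$\mathcal L_i=f_i^{-1}(\Z[\zeta])=\Lambda_0+\ker f_i$. The determinant of
any two of the $f_i$ is a unit of $\Z[\zeta]$. Hence
$\mathcal L_i\cap\mathcal L_j=\Lambda_0$ for $i\neq j$, and exactly four
lines pass through each point of $\Lambda_0$.

\subsection{A family of abelian surfaces}

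Fix an admissible $m$ for the rest of the paper, and an integer $r$ with
$r^2\equiv-1\pmod m$. Neither $3$ nor $4$ divides $r^2+1$, so neither
divides $m$. After replacing $r$ by $r+m$ if necessary, we have
$3\nmid r$. Put $N=9m$. Then
\begin{equation}\label{eq:gcd}
\gcd(r,N)=1,\qquad \gcd(r^2+1,N)=m .
\end{equation}
Define
\[
L=\{se_s+te_t\in\Lambda_0 : s+rt\equiv0 \bmod N\},\qquad
\Lambda=\Z e_x\oplus\Z e_y\oplus L,
\]
and $A=\C^2/\Lambda$. The vectors $\ell=e_t-re_s$ and $Ne_s$ form a basis
of $L$.

The function $s+rt$ identifies $\Lambda_0/\Lambda$ with $\Z/N$. By
\eqref{eq:forms} and \eqref{eq:gcd}, each group $\Lambda_0\cap\ker f_i$
maps onto $\Z/N$. So the image of $\mathcal L_i$ in $A$ is a single
elliptic curve $C_i$. Each $C_i$ contains all $N$ points of
$\Lambda_0/\Lambda$, and these curves meet nowhere else. We note that
$e_x$ is primitive in $\pi_1(C_1)=\Lambda\cap\ker f_1$, that $e_y$ is
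primitive in $\pi_1(C_2)$, and that
\begin{equation}\label{eq:onto}
\text{the projection $\Lambda\to L$ maps $\pi_1(C_3)$ and $\pi_1(C_4)$
isomorphically onto $L$.}
\end{equation}

Let $\widehat A$ be the blow-up of $A$ at these $N$ points, with
exceptional curves $E_1,\dots,E_N$. The proper transforms $\widehat C_i$
are disjoint and have self-intersection $-N$. Set
\[
U=\widehat A\setminus(\widehat C_1\cup\dots\cup\widehat C_4).
\]
This is a ball quotient of finite volume \cite{Hi, Ho}. That fact explains
the Chern numbers below, but the proofs do not use it. Let $\mu_i$ be the
positively oriented meridian of $\widehat C_i$.

\begin{lemm}\label{lem:homology}
There is an exact sequence $0\to\Z/m\to H_1(U)\to\Lambda\to0$ in which
$\mu_1,\mu_2,\mu_3,\mu_4$ are the elements $1,-1,r,-r$ of $\Z/m$.
\end{lemm}

\begin{proof}
The homology sequence of the pair $(\widehat A,U)$ reads
\[
H_2(\widehat A)\longrightarrow\bigoplus_{i=1}^4\Z\mu_i\longrightarrow
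H_1(U)\longrightarrow\Lambda\longrightarrow0,
\]
where the first map sends $T$ to $\sum(T\cdot\widehat C_i)\mu_i$. The
group $H_2(\widehat A)$ is generated by the $E_j$ and by
$H_2(A)=\bigwedge^2\Lambda$. Since $C_i$ is the zero fiber of
$f_i\colon A\to\C/\Z[\zeta]$, its intersection number with $a\wedge b$ is
the determinant of $f_i(a),f_i(b)$ in the basis $1,\zeta$. From
\eqref{eq:forms} we get the following intersection numbers.
\[
\begin{array}{c|cccc}
 &\widehat C_1&\widehat C_2&\widehat C_3&\widehat C_4\\ \hline
E_j&1&1&1&1\\
e_x\wedge e_y&0&0&1&1\\
e_x\wedge\ell&0&-r&-r&1-r\\
e_y\wedge\ell&1&0&1+r&1\\
e_x\wedge Ne_s&0&N&N&N
\end{array}
\]
The first three rows give $\mu_2=-\mu_1$, $\mu_4=-\mu_3$ and
$\mu_3=r\mu_1$. The last two then give $(r^2+1)\mu_1=0$ and $N\mu_1=0$.
The remaining generators $e_y\wedge Ne_s$ and $\ell\wedge Ne_s$ have all
intersection numbers divisible by $N$, so they add no relation. The lemma
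follows from \eqref{eq:gcd}.
\end{proof}

\section{Symplectic sums and infinite families}\label{sec:tools}

We recall three results. The first is the symplectic sum, together with
the part of Usher's minimality criterion that we need.

\begin{theo}[\cite{Go, Us}]\label{thm:sum}
Let $F_1\subset X_1$ and $F_2\subset X_2$ be closed connected symplectic
surfaces in closed symplectic $4$-manifolds, with equal genus, equal area
and $F_1^2+F_2^2=0$. Let $\psi$ be any isomorphism of their normal bundles
that reverses the fiber orientation and covers a symplectomorphism
$F_1\to F_2$. Gluing the complements of tubular neighborhoods by $\psi$
gives a symplectic $4$-manifold. It is minimal if $X_1$ and $X_2$ are
minimal and the genus is positive.
\end{theo}

The second is \cite[Lemma~1.6]{Go}: disjoint Lagrangian tori whose real
homology classes are linearly independent become symplectic after an
arbitrarily small perturbation of the symplectic form.

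The third is due to Akhmedov, Hughes and Park. Its proof uses one torus
for symplectic sums with manifolds of nonpositive signature, and the other
for the knot surgery of Fintushel and Stern \cite{FS}.

\begin{theo}[\cite{AHP}; see also {\cite[Section~3]{AS}}]\label{thm:AHP}
Let $X$ be a closed, simply connected, nonspin, minimal symplectic
$4$-manifold with $b_2^+(X)>1$ and $\sigma(X)\geq0$. Suppose that $X$
contains disjoint symplectic tori $T_1,T_2$ of self-intersection $0$ with
$\pi_1(X\setminus(T_1\cup T_2))=1$. If $0\leq\sigma\leq\sigma(X)$, then
$k\CP\#(k-\sigma)\CPb$ has the $\infty^2$-property for every odd integer
\[
k\geq b_2^+(X)+2\Big\lceil\frac{\sigma(X)-\sigma}{8}\Big\rceil .
\]
\end{theo}

\section{The fundamental group of the complement}\label{sec:group}

For a small $\varepsilon>0$, define three loops in $U$ by the following
formulas for $(x,s,y,t)$, where $0\leq\tau\leq1$:
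\[
\alpha(\tau)=(\tau,\tfrac12,0,\varepsilon),\qquad
\alpha'(\tau)=(\tau,\tfrac12,0,1-\varepsilon),\qquad
\beta(\tau)=(0,\varepsilon,\tau,\tfrac12).
\]
Both $\alpha$ and $\alpha'$ are normal push-offs of circles in
$\widehat C_1$ of class $e_x$, and $\beta$ is a normal push-off of a
circle in $\widehat C_2$ of class $e_y$. Double brackets denote normal
closure.

\begin{prop}\label{prop:abelian}
The group $G=\pi_1(U)/\ncl{\alpha,\beta}$ is abelian.
\end{prop}

\subsection{An infinite cover}

Let $\widetilde U\to U$ be the cover given by the surjection
$\pi_1(U)\to\Lambda\to L$. It is obtained from
\[
\widetilde A=\C^2/(\Z e_x\oplus\Z e_y)=T^2\times\R^2
\]
by blowing up the image of $\Lambda_0$ and deleting the proper transforms
of the images $\widetilde{\mathcal L}_i$ of the $\mathcal L_i$. Let
$p=(s,t)\colon\widetilde U\to\R^2$. On the torus fibers we use the
coordinates
\[
u=t-x,\qquad v=y+s+t,\qquad u,v\in\R/\Z .
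\]
By \eqref{eq:forms},
\begin{equation}\label{eq:picture}
\begin{aligned}
\widetilde{\mathcal L}_1&=\{t\in\Z,\ v=s\},&\qquad
\widetilde{\mathcal L}_3&=\{(u,v)=(s,t)\},\\
\widetilde{\mathcal L}_2&=\{s\in\Z,\ u=t\},&\qquad
\widetilde{\mathcal L}_4&=\{(u,v)=(0,0)\}.
\end{aligned}
\end{equation}

Divide $\R^2$ into the open squares, the open edges and the vertices of
the integer grid. The sets $\widetilde{\mathcal L}_3$ and
$\widetilde{\mathcal L}_4$ are sections, and they meet only over the
vertices. Over a square, $p$ is therefore a trivial bundle whose fiber $F$
is a twice-punctured torus. Over each point of an edge, a nonseparating
circle of $F$ is deleted as well. These circles sweep out a cylinder,
which lies in $\widetilde{\mathcal L}_1$ for a horizontal edge and in
$\widetilde{\mathcal L}_2$ for a vertical edge. Over each vertex there is
one exceptional curve.

Let $Q$ be a square, let $d$ be one of its sides, and take a base point in
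$p^{-1}(Q)$. A \emph{meridian of $d$} is a loop that runs inside
$p^{-1}(Q)$ to a point near the cylinder over $d$, goes once around this
cylinder, and returns along the same path. Up to inversion, it is unique
up to conjugation by $\pi_1(p^{-1}(Q))$. Let
$H(Q,d)\subset\pi_1(\widetilde U)$ be the subgroup generated by the image
of $\pi_1(p^{-1}(Q))$ and a meridian of $d$.

\begin{lemm}\label{lem:generate}
$H(Q,d)=\pi_1(\widetilde U)$.
\end{lemm}

\begin{proof}
\emph{Step 1: $H(Q,d)$ does not depend on the side $d$.} It suffices to
compare two sides with a common vertex. Translations by $\Lambda_0$
preserve the arrangement, so we may take this vertex to be the origin. Let
$B\subset\widetilde U$ be the part lying over a small ball about
$0\in\C^2$. The map
\[
\rho=w/z\colon B\longrightarrow
\mathbb{CP}^1\setminus\{0,\infty,\zeta,\zeta^2\}
\]
is a disk bundle, and hence a homotopy equivalence. The subset
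$B_Q=B\cap p^{-1}(Q)$ is defined by prescribing the signs of
$\operatorname{Im}z$ and $\operatorname{Im}w$. Its image under $\rho$ is
$\C\setminus(J\cup\{\zeta,\zeta^2\})$, where $J=(-\infty,0]$ if the two
signs agree and $J=[0,\infty)$ otherwise. The restriction of $\rho$ to
$B_Q$ is a submersion with convex fibers. So $B_Q$ is connected, and
$\pi_1(B_Q)$ maps onto the fundamental group of this punctured slit plane.

The latter group, together with a small loop about either end of the slit,
generates the fundamental group of the four-punctured sphere. The small
loops about $0$ and $\infty$ correspond to meridians of the two sides.
Thus, with a base point in $B_Q$, the group $\pi_1(B)$ is generated by
$\pi_1(B_Q)$ and either one of these meridians, and it contains the other.
This proves Step~1, and we now write $H(Q)$ for $H(Q,d)$.

\emph{Step 2: crossing an edge.} Let $Q$ and $Q'$ share the side $d$, and
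let $R=Q\cup d\cup Q'$. By \eqref{eq:picture},
\[
p^{-1}(R)\cong(F\times R)\setminus(c\times d)
\]
for a nonseparating circle $c\subset F$. Since $F\setminus c$ is
connected, van Kampen's theorem shows that $\pi_1(p^{-1}(R))$ is generated
by two copies of $\pi_1(F)$, one over $Q$ and one over $Q'$, which are
identified along $\pi_1(F\setminus c)$. The group $\pi_1(F)$ is generated
by $\pi_1(F\setminus c)$ and one loop crossing $c$ once. The two copies of
this loop differ by a meridian of $d$. Hence the image of
$\pi_1(p^{-1}(R))$ in $\pi_1(\widetilde U)$ is $H(Q)$. The same holds for
$Q'$, so moving the base point along any path in $p^{-1}(R)$ from
$p^{-1}(Q)$ to $p^{-1}(Q')$ carries $H(Q)$ onto $H(Q')$.

\emph{Step 3.} The set $p^{-1}(\Z^2)$ has codimension two. Any loop in
$\widetilde U$ can therefore be perturbed to miss it and to cross the
preimages of the edges transversally. By Step~2, conjugation by such a
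loop preserves $H(Q)$, so $H(Q)$ is normal. By Steps~1 and~2 it contains a
meridian of every component of $\widetilde{\mathcal L}_1$ and
$\widetilde{\mathcal L}_2$. It also contains meridians of
$\widetilde{\mathcal L}_3$ and $\widetilde{\mathcal L}_4$, namely the
loops about the punctures of $F$. So $\pi_1(\widetilde U)/H(Q)$ is a
quotient of $\pi_1(\widetilde A)=\pi_1(T^2)$. This group is generated by
loops in $F$, and hence the quotient is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abelian}}

The formulas for $\alpha,\alpha',\beta$ also define loops in
$\widetilde U$, lying over the square $Q=(0,1)^2$. Let $K$ be the image of
$\pi_1(\widetilde U)$ in $G$, so that
\[
1\longrightarrow K\longrightarrow G\longrightarrow L\longrightarrow1
\]
is exact. Put the base point on $\alpha'$, and let $\nu$ be the small
meridian of the top side of $Q$ through this point.

\emph{The group $K$ is generated by $\nu$.} For $(s,t)\in Q$, the two
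punctures of the fiber are at $(0,0)$ and $(s,t)$. They divide the circles
$\{v=\text{const}\}$ in the fibers over $Q$ into two connected families,
given by $0<v<t$ and $t<v<1$. The loop $\alpha$ has
$(t,v)=(\varepsilon,\frac12+\varepsilon)$ and belongs to the second
family. The loop $\alpha'$ has $(t,v)=(1-\varepsilon,\frac12-\varepsilon)$
and belongs to the first. In the same way, $\beta$ belongs to the family
of circles $\{u=\text{const}\}$ with $s<u<1$. So, in $p^{-1}(Q)$, the
loops $\alpha,\alpha',\beta$ are freely homotopic to the circles
\[
\{v=\tfrac34\},\qquad\{v=\tfrac14\},\qquad\{u=\tfrac34\}
\]
in the fiber $F$ over $(\frac12,\frac12)$. Cutting $F$ along the first and
third circles leaves a twice-punctured disk. Hence
$\pi_1(F)/\ncl{\alpha,\beta}$ is infinite cyclic, generated by a loop
about either puncture. The first and second circles bound an annulus with
one puncture, so $\alpha'$ is also a generator. By
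Lemma~\ref{lem:generate}, $K$ is generated by $\alpha'$ and $\nu$.

Now we use the fact that the cylinders over the top and bottom sides of
$Q$ map to the same curve $\widehat C_1$. The fundamental group of a
punctured tubular neighborhood of $\widehat C_1$ is a central extension of
$\pi_1(C_1)$ by $\langle\nu\rangle$. Both $\alpha$ and $\alpha'$ lie in
this neighborhood and project to $e_x$. So in this group $\alpha'$ equals
a conjugate of $\alpha$ times a power of $\nu$. Therefore
$\alpha'\in\langle\nu\rangle$ in $G$, and $K=\langle\nu\rangle$. Moreover,
since $\widehat C_1^{\,2}=-N$, the commutator of $\alpha$ with a lift of a
complementary basis vector of $\pi_1(C_1)$ is $\nu^{\pm N}$. Thus
\begin{equation}\label{eq:exponent}
\nu^N=1\quad\text{in }G.
\end{equation}

\emph{The group $K$ is central.} Since $K$ is an abelian quotient of
$\pi_1(\widetilde U)$, each component of the arrangement in $\widetilde A$
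has a well-defined positive meridian in $K$. Let $\nu_k$ be the meridian
of the component $t=k$ of $\widetilde{\mathcal L}_1$, so that we may take
$\nu=\nu_1$. Let $\nu'$ be the meridian of the component $s=0$ of
$\widetilde{\mathcal L}_2$. The sections $\widetilde{\mathcal L}_3$ and
$\widetilde{\mathcal L}_4$ are connected, with meridians $\mu_3$ and
$\mu_4$. The exceptional curve over $(0,k)$ gives the relation
\[
\nu_k\,\nu'\mu_3\,\mu_4=1 .
\]
Hence $\nu_k$ does not depend on $k$. Conjugation by an element of $G$
acts on $K$ by a deck transformation, and so it sends $\nu_1$ to some
$\nu_k$. It therefore fixes $\nu$.

\emph{The group $G$ is abelian.} Let $P\subset G$ be the image of the
fundamental group of a punctured tubular neighborhood of $\widehat C_4$.
By \eqref{eq:onto} we have $G=KP$. Since $K$ is central and
$\widehat C_4^{\,2}=-N$,
\[
[G,G]=[P,P]=\langle\mu_4^N\rangle .
\]
This group is trivial by \eqref{eq:exponent}, because
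$\mu_4\in K=\langle\nu\rangle$. \qed

\section{Construction of complex surfaces with $K^2=27m^2-36$ and
$\chi_h=3m^2-3$}\label{sec:surface}

The classes of $\alpha$ and $\beta$ in $H_1(U)$ map to the basis vectors
$e_x$ and $e_y$ of $\Lambda$. By Lemma~\ref{lem:homology} and
Proposition~\ref{prop:abelian},
\begin{equation}\label{eq:G}
G=H_1(U)/\langle\alpha,\beta\rangle\cong\Z/m\oplus L .
\end{equation}
Fix such a splitting, and let $\theta\colon\pi_1(U)\to\Z/m$ be the
projection to the first summand. Then $\theta(\alpha)=\theta(\beta)=0$,
and $\theta$ sends the four meridians to the units $1,-1,r,-r$.

The cyclic cover of $U$ defined by $\theta$ extends to a branched cover
$q\colon S\to\widehat A$ of degree $m$, totally ramified over each
$\widehat C_i$. The branch curves are smooth and disjoint, so $S$ is a
smooth projective surface. Let $D_i=q^{-1}(\widehat C_i)$ with its reduced
structure. It is an elliptic curve, mapped isomorphically onto
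$\widehat C_i$.

\begin{lemm}\label{lem:S}
We have $D_i^2=-9$, $e(S)=9m^2$, $K_S^2=27m^2-36$ and
$\sigma(S)=3m^2-12$. The canonical class $K_S$ is ample.
\end{lemm}

\begin{proof}
From $q^*\widehat C_i=mD_i$ we get $D_i^2=-N/m=-9$. The branch curves have
Euler characteristic zero, so $e(S)=m\,e(\widehat A)=mN=9m^2$. Put
$E=\sum E_j$, $C=\sum\widehat C_i$ and $\lambda=1-1/m$. The ramification
formula gives $K_S=q^*\Delta$, where $\Delta=E+\lambda C$. Since $E^2=-N$,
$E\cdot C=4N$ and $C^2=-4N$,
\[
K_S^2=mN(-1+8\lambda-4\lambda^2)=9m^2\Big(3-\frac4{m^2}\Big)=27m^2-36 .
\]
The signature is $(K_S^2-2e(S))/3=3m^2-12$.

We have $\Delta^2>0$, $\Delta\cdot E_j=4\lambda-1>0$ and
$\Delta\cdot\widehat C_i=9$. Every other irreducible curve in $\widehat A$
meets the support of $\Delta$, because $C_1+C_2$ is ample on $A$. So
$\Delta$ is ample by the Nakai--Moishezon criterion, and so is its
pullback by the finite map $q$.
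\end{proof}

Let $S^0$ be the complement in $S$ of small disjoint open tubular
neighborhoods of the $D_i$, and let $Y_i$ be the boundary component that
fibers over $D_i$. Then $\pi_1(S^0)=\ker\theta$. The loops $\alpha$ and
$\beta$ lift to closed loops, which we may take to be
$\widetilde\alpha\subset Y_1$ and $\widetilde\beta\subset Y_2$.

\begin{prop}\label{prop:S0}
The natural map $\pi_1(S^0)\to L$ induces an isomorphism
\[
\pi_1(S^0)/\ncl{\widetilde\alpha,\widetilde\beta}\cong L .
\]
The meridians of the $D_i$ are trivial in this quotient, and $\pi_1(Y_3)$
maps onto it.
\end{prop}

\begin{proof}
Base $\alpha$ and $\mu_1$ so that they commute. Since $\theta(\mu_1)$
generates $\Z/m$, every element of $\pi_1(U)$ has the form $g\mu_1^j$ with
$g\in\ker\theta$. So every conjugate of $\alpha$ in $\pi_1(U)$ is already
a conjugate in $\ker\theta$. The same argument applies to $\beta$ and
$\mu_2$. Hence the normal closures of $\{\alpha,\beta\}$ in $\pi_1(U)$ and
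in $\ker\theta$ coincide, and the quotient in question is the kernel of
$\theta\colon G\to\Z/m$. By \eqref{eq:G}, this kernel maps isomorphically
onto $L$. Meridians map to zero in $\Lambda$, and so in $L$. The last
assertion follows from \eqref{eq:onto}, since $\pi_1(Y_3)$ maps onto
$\pi_1(D_3)=\pi_1(C_3)$.
\end{proof}

\section{Construction of exotic $4$-manifolds with positive signatures}
\label{sec:exotic}

\subsection{Symplectic manifolds with $(\sigma,\chi_h)=(3m^2-8,\,3m^2+1)$}

The first building block is $S$, with a K\"ahler form in the class $K_S$.
It is symplectically minimal, because a symplectic sphere $\Sigma$ of
square $-1$ would have area $K_S\cdot\Sigma=-1$. The second building block
is $\CP$ with a smooth cubic curve, which is a symplectic torus of square
$9$. We scale its form so that the cubic has the same area as the $D_i$.
Let $V$ be the complement of an open tubular neighborhood of the cubic. It
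is classical that $\pi_1(V)\cong\Z/3$, generated by the meridian
\cite{Za}.

Summing $S$ with one copy of $\CP$ along each $D_i$, we obtain the
symplectic manifold
\[
X_m=S^0\cup V_1\cup V_2\cup V_3\cup V_4,
\]
where $V_i$ is a copy of $V$ glued to $Y_i$.

We choose the first two gluings as follows. The loop $\widetilde\alpha$
projects to a primitive class in $H_1(D_1)$, so for each $j\in\Z$ there is
a map $D_1\to S^1$ of degree $j$ on this class. Rotating the normal fibers
by this map gives another gluing allowed by Theorem~\ref{thm:sum}, and it
changes the class of $\widetilde\alpha$ in $\pi_1(V_1)$ by $\pm j$ times
the meridian. We can therefore arrange that $\widetilde\alpha$ is
null-homotopic in $V_1$. In the same way we arrange that
$\widetilde\beta$ is null-homotopic in $V_2$. The other two gluings are
arbitrary.

\begin{lemm}\label{lem:invariants}
The symplectic manifold $X_m$ is minimal, and
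\[
e(X_m)=9m^2+12,\quad \sigma(X_m)=3m^2-8,\quad
\chi_h(X_m)=3m^2+1,\quad c_1^2(X_m)=27m^2 .
\]
In particular, $c_1^2(X_m)=9\chi_h(X_m)-9$.
\end{lemm}

\begin{proof}
Minimality follows from four applications of Theorem~\ref{thm:sum}. The
Euler characteristic and the signature are additive under sums along tori.
So $e(X_m)=e(S)+12$ and $\sigma(X_m)=\sigma(S)+4$, and Lemma~\ref{lem:S}
gives the stated values.
\end{proof}

\begin{lemm}\label{lem:sc}
The manifold $X^0=S^0\cup V_1\cup V_2\cup V_3$ is simply connected.
\end{lemm}

\begin{proof}
Each $\pi_1(V_i)$ is generated by a fiber of $Y_i$, so
$\pi_1(S^0)\to\pi_1(X^0)$ is onto. By our choice of gluings, this map
kills $\widetilde\alpha$ and $\widetilde\beta$. By
Proposition~\ref{prop:S0}, the fiber of $Y_3$ is then trivial in
$\pi_1(X^0)$, and $\pi_1(Y_3)\to\pi_1(X^0)$ is onto. This last map factors
through $\pi_1(V_3)$, which is generated by the fiber of $Y_3$. Hence
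$\pi_1(X^0)=1$.
\end{proof}

The fourth sum was not needed in Lemma~\ref{lem:sc}. We use it to find the
tori required by Theorem~\ref{thm:AHP}.

\begin{lemm}\label{lem:tori}
After a small perturbation of its symplectic form, $X_m$ contains disjoint
symplectic tori $T_1,T_2$ of self-intersection $0$ with
$\pi_1(X_m\setminus(T_1\cup T_2))=1$. In particular, $X_m$ is simply
connected.
\end{lemm}

\begin{proof}
Write $X_m=X^0\cup(Y_4\times[1,2])\cup V_4$, where the middle piece lies
in the neck of the fourth sum. In the standard model of this neck, the
symplectic form restricts on each level to the pullback of an area form on
$D_4$. Choose simple closed curves $\gamma_1,\gamma_2$ on $D_4$ that meet
transversally in one point. Let $T_j\subset Y_4\times\{j\}$ be the
preimage of $\gamma_j$. These are disjoint Lagrangian tori, and so they
have self-intersection $0$.

The complement of $T_j$ in $Y_4\times\{j\}$ is connected. By van Kampen's
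theorem, the group $\Pi=\pi_1(X_m\setminus(T_1\cup T_2))$ is generated by
the images of $\pi_1(X^0)$, $\pi_1(Y_4\times(1,2))$ and $\pi_1(V_4)$. The
first of these is trivial by Lemma~\ref{lem:sc}. The second is generated
by the circle fiber and by lifts of parallel copies of $\gamma_1$ and
$\gamma_2$. The fiber and the first lift can be pushed past $T_1$ into
$X^0$, so they are trivial in $\Pi$. The fiber can also be pushed past
$T_2$ into $V_4$, where it generates $\pi_1(V_4)$. So $\pi_1(V_4)$ has
trivial image. Finally, the second lift can be pushed past $T_2$ into
$V_4$. Thus $\Pi=1$.

Since the complement of the two tori has $H_1=0$, the map
$H_2(X_m)\to\Z^2$ given by intersection with $T_1$ and $T_2$ is onto. So
$[T_1]$ and $[T_2]$ are linearly independent, and the perturbation
recalled in Section~\ref{sec:tools} makes both tori symplectic.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}

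By Lemmas~\ref{lem:invariants} and~\ref{lem:tori}, $X_m$ is a simply
connected minimal symplectic $4$-manifold with $b_2^+=6m^2+1$ and
$b_2^-=3m^2+9$. It is irreducible by \cite{HK}; in particular, it remains
minimal for the perturbed form. Since $4\nmid m$, its signature $3m^2-8$
is not divisible by $8$, so its intersection form is odd. By Freedman's
theorem \cite{Fr}, $X_m$ is homeomorphic to
\[
(6m^2+1)\CP\#(3m^2+9)\CPb .
\]
By Lemma~\ref{lem:tori}, $X_m$ satisfies all the hypotheses of
Theorem~\ref{thm:AHP}. For $k=2n-1$, the inequality in that theorem
becomes
\[
n\geq3m^2+1+\Big\lceil\frac{3m^2-8-\sigma}{8}\Big\rceil .
\]
This proves Theorem~\ref{thm:main2}. For $\sigma=3m^2-8$ the bound is
$n\geq3m^2+1=\sigma+9$, which proves Theorem~\ref{thm:main1}. \qed

\begin{rem}
If the fourth sum is omitted, Lemma~\ref{lem:sc} still gives a simply
connected minimal symplectic $4$-manifold. It has
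$(\sigma,\chi_h)=(3m^2-9,\,3m^2)$, so it also lies on the line
$c_1^2=9\chi_h-9$. It is an exotic copy of
$(6m^2-1)\CP\#(3m^2+8)\CPb$.
\end{rem}

\begin{rem}
The natural goal is the $\infty^2$-property for all $n>\sigma\geq0$, that
is, at every lattice point of nonnegative signature strictly below the BMY
line. We do not prove this. The signatures in Theorem~\ref{thm:main1} form
a set of density zero, and our theorems give nothing new for
$\sigma\leq2$. Nor can the constant $9$ be lowered by changing $N$. Taking
$N=km$ gives $D_i^2=-k$, and four sums with $\CP\#(9-k)\CPb$ along the
proper transform of the cubic give $9\chi_h-c_1^2=36-3k$. This is smallest
for $k=9$.
\end{rem}

\end{document}
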